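\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cOm}{\overline{\Omega}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title[A steady vortex pair in the lake equation]{A short proof of the desingularization\\ of a steady vortex pair in the lake equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
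\subjclass[2020]{76B47 (35Q35, 35J20)}

\begin{document}

\begin{abstract}
Dekeyser proved that the maximizers of the energy of a lake, among the rearrangements of a shrinking sign changing vorticity, are steady flows which concentrate on a pair of point vortices located by the depth and the Coriolis term. We give a short self-contained proof of this theorem, with no Green's function and no elliptic regularity. The energy is written as a maximum over stream functions, and these are estimated by the Cauchy--Schwarz inequality. The proof applies to every bounded lake with a continuous depth. When the depth is bounded away from zero, the Coriolis term need not be small.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Statement of the problem}
In a lake with surface $\Omega\subset\R^2$, depth $b$ and Coriolis parameter $f$, the mean horizontal velocity $v$ obeys the lake equations (see \cite{CHL})
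\[
\Div(bv)=0,\qquad \partial_tv+(v\cdot\nabla)v+f\,(-v_2,v_1)=-\nabla P .
\]
The flow preserves the measure $\mathrm{d}\mu=b\dif x$ and transports the potential vorticity $\zeta=b^{-1}(\curl v+f)$. With $\nabla^\perp=(\partial_2,-\partial_1)$, the velocity is recovered from $\zeta$ by
\[
v=b^{-1}\nabla^\perp(K\zeta+\lambda\Psi),\qquad
-\Div(b^{-1}\nabla K\zeta)=b\zeta ,
\]
where $K\zeta=0$ on $\partial\Omega$ if there is no island. The given external flow $\lambda\Psi$ accounts for $f$ and for the flux through the shore. As in \cite[Proposition~2.3]{D1}, we call $\zeta$ a \emph{steady solution} if
\begin{equation}\label{steady}\tag{S}
\int_\Omega\zeta\,\nabla^\perp(K\zeta+\lambda\Psi)\cdot\nabla\varphi\dif x=0
\qquad\text{for all }\varphi\in C^1_c(\Omega).
\end{equation}

By a principle of Arnold and Benjamin \cite{Be}, developed by Burton \cite{Bu}, steady solutions can be found by maximizing the energy among vorticities with a given distribution. For constant depth, Turkington \cite{Tu} showed that maximizing patches of small area approach a point vortex. Dekeyser \cite{D1} treated sign changing vorticities over a variable bottom, and found that $b$ and $\Psi$ alone locate the limiting pair at leading order. His proof rests on an expansion of the Green's function of $-\Div(b^{-1}\nabla\,\cdot\,)$. So do the later works of Dekeyser \cite{D2}, Cao~\&~Zhan~\&~Zou \cite{CZZ} and Cao~\&~Wan~\&~Zou \cite{CWZ} on this and related maximization problems. Earlier, de~Valeriola~\&~Van~Schaftingen \cite{dVVS} had desingularized a single lake vortex through energy and capacity estimates on the stream function. In their problem the relation between vorticity and stream function is prescribed, rather than the distribution of the vorticity.

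Our aim is to prove the theorem of \cite{D1} by elementary means.

\subsection*{Formal statement and results}
Let $D:(0,\infty)\to[0,\mu(\Omega)]$ be a distribution function with $\int_0^\infty D(t)\dif t=1$ and $\int_0^\infty t^pD(t)\dif t<\infty$ for some $p>1$, and let $\delta=\sup D$. Fix $\tau\in[0,1]$. For $0<\epsilon<1$ we write
\[
L=\log\frac1\epsilon,\qquad \tau_+=\tau,\qquad \tau_-=1-\tau,\qquad
\Phi_\pm=\frac{\tau_\pm b}{4\pi}\pm\lambda\Psi .
\]
The positive and negative parts $\zeta_\pm$ of the vorticity are required to satisfy
\begin{equation}\label{D}\tag{D}
\mu\big(\{\zeta_\pm\geq s\}\big)=\frac{\epsilon^2}{\delta}\,D\Big(\frac{\epsilon^2Ls}{\delta\tau_\pm}\Big)
\qquad\text{for all }s>0,
\end{equation}
which means $\zeta_\pm=0$ if $\tau_\pm=0$. We consider those $\epsilon$ for which such functions exist; since $\mu$ has no atom, $2\epsilon^2\leq\mu(\Omega)$ suffices. The energy is that of \cite[Sections~2 and~3]{D1}:
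\[
E(\zeta)=\frac12\int_\Omega\zeta\,K\zeta\dif\mu+\lambda\int_\Omega\Psi\zeta\dif\mu .
\]

\begin{introtheorem}\label{A}
Let $\Omega\subset\R^2$ be a bounded simply connected domain, let $b\in C(\cOm)$ be positive in $\Omega$, let $\Psi\in C(\cOm)\cap W^{1,2}_{\mathrm{loc}}(\Omega)$ and let $\lambda\in\R$. Then $E$ attains its maximum under the constraint~\eqref{D}, and every maximizer $\zeta_\epsilon$ is a steady solution.

Choose a sign with $\tau_\pm>0$, and suppose that
\begin{equation}\label{small}\tag{$*$}
\inf_\Omega b>0\qquad\text{or}\qquad 4\pi|\lambda|\osc\Psi<\tau_\pm\max b,
\end{equation}
where $\osc\Psi=\max\Psi-\min\Psi$. Then, as $\epsilon\to0$, every weak accumulation point of the probability measures $\tau_\pm^{-1}L\,(\zeta_\epsilon)_\pm\,\mu$ on $\cOm$ is a Dirac mass at a maximum point of $\Phi_\pm$.
\end{introtheorem}

This contains \cite[Theorem~A]{D1}, where in addition $\Omega$ is of class $C^1$, $b$ and $\Psi$ are locally Lipschitz, $b$ has a positive lower bound or is a power of a regularized distance to the shore, and $\lambda$ is small. The version with islands and more general profiles \cite[Theorem~3.2]{D1} is contained in Theorem~\ref{main} below. As in \cite{D1}, rotating pairs follow.

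\begin{introtheorem}\label{B}
In Theorem~\ref{A}, let $\Omega=B(0,1)$, $b(x)=\beta(|x|^2)$ and $\Psi(x)=\frac12\int_0^{|x|^2}\beta(s)\dif s$. Then $\zeta_\epsilon$, rotated counterclockwise at angular speed $\lambda$, is a weak solution of the time-dependent lake equations without external flow. Condition~\eqref{small} holds whenever $2\pi|\lambda|<\tau_\pm$.
\end{introtheorem}

\subsection*{Method and insights of the proof}
In \cite{D1}, the kernel of $K$ is shown to be $b(x)g(x,y)$ plus a bounded remainder, where $g$ is the Green's function of the Laplacian. This takes a Moser iteration and, for degenerate depths, Hardy's inequality. The vortex is then truncated to a superlevel set of a logarithmic potential, and the diameter of that set is estimated. Existence is quoted from \cite{Bu}. We use none of these steps.

\emph{In section~1} we write $E(\zeta)=\max_uJ(u,\zeta)$, where $J$ is explicit and does not involve~$K$. \emph{In section~2} we maximize $J$ in both variables, which gives steady maximizers. \emph{In section~3} we bound $J$ from below by taking for $u$ a pair of truncated logarithms. The matching upper bound is the main point. It comes from
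\[
|u|\leq\frac1{2\pi|\cdot|}*|\nabla u|
\]
and the Cauchy--Schwarz inequality. Here the depth is only a weight: it is never differentiated, and it may vanish on the shore in any manner. The bound contains a negative term proportional to $\iint b(x)|x-y|\dif\nu(x)\dif\nu(y)$, where $\nu$ is either normalized part of the vorticity. Comparing the two bounds therefore gives concentration and location at once. Theorem~\ref{B} is proved \emph{in section~4}.

The ingredients are classical. The passage from $E$ to $J$ is the duality of Toland \cite{To}; see also Berestycki~\&~Brezis \cite{BB}. Section~2 reproves what we need of the results of Ryff \cite{Ry} and Burton \cite{Bu}. Comparison with concentrated competitors follows \cite{Tu,D1}, and logarithmic test functions appear in \cite{dVVS}. Riesz potentials were used by Adams \cite{Ad} to find sharp constants in Moser--Trudinger inequalities, and the gain for a spread out measure is akin to the improved inequality of Chen~\&~Li \cite{CL}. Our contribution is to replace the Green's function expansion and the truncation by Lemma~\ref{key}. The method sees only the leading order of the energy, and does not give the second order results of \cite{D2}.

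\section{The stream function}

\subsection{Lakes}
From now on $\Omega\subset\R^2$ is any nonempty bounded open set, and $b\in C(\cOm)$ is positive in $\Omega$. Let $\cV$ be the space of compactly supported Lipschitz functions on $\R^2$ that are constant near each point of $\R^2\setminus\Omega$. Their gradients have compact support in $\Omega$, and we set
\[
(u|w)=\int_\Omega\frac{\nabla u\cdot\nabla w}{b}\dif x,\qquad \|u\|^2=(u|u).
\]
If $u\in\cV$, then $u_\pm\in\cV$ and $\|u\|^2=\|u_+\|^2+\|u_-\|^2$. Integrating $\nabla u$ along the rays issued from $x$ and averaging over their directions, we get
\begin{equation}\label{rays}
|u(x)|\leq\int_\Omega k(z-x)\,|\nabla u(z)|\dif z,\qquad k(z)=\frac1{2\pi|z|}.
\end{equation}

Fix a disc $B\supset\cOm$. Every $u\in\cV$ vanishes outside $B$, and $\int_B|\nabla u|^2\dif x\leq(\max b)\|u\|^2$. The completion $V$ of $\cV$ is thus a Hilbert space contained in $W^{1,2}_0(B)$. By Rellich's theorem, the restriction map $V\to L^q(\mu)$ is compact for $1\le q<\infty$. If $\Omega$ is a simply connected domain, then $\R^2\setminus\Omega$ is connected and $V$ is the completion of $C^1_c(\Omega)$.

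\subsection{Construction of the stream function}
Let $1<p<\infty$, $p'=p/(p-1)$, $\Psi\in L^{p'}(\mu)$ and $\lambda\in\R$. Let $\ell$ be a bounded linear form on $V$. It encodes the circulations around islands, and $\ell=0$ in Theorem~\ref{A}. For $\zeta\in L^p(\mu)$, Riesz's representation theorem defines $K\zeta\in V$ by
\begin{equation}\label{K}
(K\zeta|u)=\int_\Omega u\zeta\dif\mu+\ell(u)\qquad\text{for all }u\in V.
\end{equation}
We put
\begin{align*}
E(\zeta)&=\frac12\|K\zeta\|^2+\lambda\int_\Omega\Psi\zeta\dif\mu,\\
J(u,\zeta)&=\int_\Omega(u+\lambda\Psi)\zeta\dif\mu+\ell(u)-\frac12\|u\|^2 .
\end{align*}
For $\ell=0$, $E$ is the energy of the introduction. Completing the square gives
\begin{equation}\label{dual}
J(u,\zeta)=E(\zeta)-\frac12\|u-K\zeta\|^2,\qquad\text{so that}\qquad E(\zeta)=\sup_{u\in\cV}J(u,\zeta).
\end{equation}

\subsection{Circulations}\label{islands}
This paragraph serves only to compare our setting with that of \cite{D1} when there are islands. There, $\Omega$ is obtained by removing disjoint compact connected sets $C_1,\dots,C_m$ from a bounded domain with connected boundary. Each $C_i$ either has positive capacity, or is a point $a$ at which the Dini condition $\int_\Omega b(z)|z-a|^{-2}\dif z<\infty$ holds. A function $u\in\cV$ takes a single value $u(C_i)$ on $C_i$, and $|u(C_i)|\leq C\|u\|$. In the first case this follows from the definition of capacity, and in the second from \eqref{rays} and the Cauchy--Schwarz inequality. Given circulations $c_1,\dots,c_m$, the form
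\[
\ell(u)=-\sum_{i=1}^mc_i\,u(C_i)
\]
thus extends to $V$, with $\|\ell\|\leq C\sum_i|c_i|$. With this choice, \eqref{K} is the weak formulation \cite[Definition~1.1]{D1}.

The first term of the energy is written $\frac12\int_\Omega\zeta K\zeta\dif\mu$ in \cite{D1}. If $\ell=(h|\cdot)$, this equals $\frac12\|K\zeta-\frac h2\|^2-\frac18\|h\|^2$. Up to a constant, it is our first term for the form $\ell/2$. Theorem~\ref{main} therefore applies to the maximizers of either functional.

\section{Maximization of the energy}

\subsection{Rearrangement of functions}
Let $\cR$ be a \emph{rearrangement class}, that is, the set of functions having the same distribution under $\mu$ as a given $\zeta_0\in L^p(\mu)$. It is bounded in $L^p(\mu)$. The next lemma sorts $\zeta_0$ along a given function.

\begin{lemma}\label{sort}
For every $\psi\in L^{p'}(\mu)$, there are $\xi\in\cR$ and a nondecreasing function $G:\R\to[-\infty,\infty]$ such that
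\begin{enumerate}
\item[(a)] $\psi(x)<\psi(y)$ implies $\xi(x)\leq\xi(y)$;
\item[(b)] $\xi=G\circ\psi$ outside the level sets of $\psi$ of positive measure;
\item[(c)] $\int_\Omega\psi\xi\dif\mu\geq\int_\Omega\psi\zeta\dif\mu$ for all $\zeta\in\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
We order the points by the value of $\psi$, and break ties by the first coordinate. Set
\[
A(t,a)=\{\psi<t\}\cup\{y:\psi(y)=t,\ y_1\leq a\},\qquad
\sigma(x)=\mu\big(A(\psi(x),x_1)\big).
\]
Vertical lines are negligible, so every $s\in(0,\mu(\Omega))$ is the measure of some $A(t,a)$. We have $\sigma\leq s$ on this set and $\sigma\geq s$ outside it, whence $\mu(\{\sigma<s\})\leq s\leq\mu(\{\sigma\leq s\})$. Thus $\sigma$ carries $\mu$ to the Lebesgue measure on $[0,\mu(\Omega)]$. Let $Q$ be the nondecreasing rearrangement of $\zeta_0$ on this interval. Then $\xi=Q\circ\sigma\in\cR$ and $G(t)=Q(\mu(\{\psi<t\}))$ satisfy (a) and (b).

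Let $\zeta\in\cR$ and $t\in\R$. The sets $\{\xi>t\geq\zeta\}$ and $\{\zeta>t\geq\xi\}$ have the same measure. By (a), every value of $\psi$ on the first is at least as large as every value on the second. Hence $\int_\Omega\psi\,(\chi_{\{\xi>t\}}-\chi_{\{\zeta>t\}})\dif\mu\geq0$, and integration over $t\in\R$ gives (c).
\end{proof}

\subsection{Energy maximization and steady solutions}
We recall the chain rule \cite[Theorem~2.1.11]{Zi}. If $\psi\in W^{1,1}_{\mathrm{loc}}$ and $F:\R\to\R$ is Lipschitz, then $F\circ\psi\in W^{1,1}_{\mathrm{loc}}$ and $\nabla(F\circ\psi)=F'(\psi)\nabla\psi$ almost everywhere, the product being $0$ where $\nabla\psi=0$. Also, $\nabla\psi=0$ almost everywhere on each level set of $\psi$.

\begin{proposition}\label{exist}
The energy $E$ attains its maximum on $\cR$. If $\zeta$ is a maximizer, and if $\psi=K\zeta+\lambda\Psi$ satisfies $\psi\in W^{1,1}_{\mathrm{loc}}(\Omega)$ and $\zeta\nabla\psi\in L^1_{\mathrm{loc}}(\Omega)$, then \eqref{steady} holds.
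\end{proposition}

\begin{proof}
Let $(\zeta_n)$ be a maximizing sequence. By \eqref{K}, $(K\zeta_n)$ is bounded in $V$. Along a subsequence, it converges to some $u$ weakly in $V$ and strongly in $L^{p'}(\mu)$. Let $\xi$ be given by Lemma~\ref{sort} for $u+\lambda\Psi$. The weak lower semicontinuity of the norm, (c) and \eqref{dual} give in turn
\[
\sup_\cR E=\lim_{n\to\infty} J(K\zeta_n,\zeta_n)\leq\limsup_{n\to\infty} J(u,\zeta_n)\leq J(u,\xi)\leq E(\xi).
\]
So $\xi$ is a maximizer.

Now let $\zeta$ be any maximizer, and let $\xi$ and $G$ be given by Lemma~\ref{sort} for $\psi=K\zeta+\lambda\Psi$. Then
\[
E(\zeta)=J(K\zeta,\zeta)\leq J(K\zeta,\xi)=E(\xi)-\tfrac12\|K\zeta-K\xi\|^2 .
\]
This forces $K\zeta=K\xi$, and so $\zeta=\xi$ almost everywhere by \eqref{K}. Let $T_n$ be the truncation at the levels $\pm n$, and let $F_n$ be a primitive of the bounded monotone function $T_n\circ G$. Only countably many level sets of $\psi$ have positive measure, so (b) and the chain rule give $T_n(\zeta)\nabla^\perp\psi=\nabla^\perp(F_n\circ\psi)$. This field is divergence free, and \eqref{steady} follows by dominated convergence as $n\to\infty$.
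\end{proof}

\section{Asymptotic behavior of maximizers}

Fix $\Psi\in C(\cOm)$, $\lambda\in\R$, $\tau\in[0,1]$, $p\in(1,\infty)$ and $M>0$, and keep the notation $L$, $\tau_\pm$, $\Phi_\pm$. For each small $\epsilon>0$, let $S_\epsilon>0$ and let $\cR_\epsilon$ be a rearrangement class whose elements satisfy
\begin{equation}\label{H1}
\int_\Omega\zeta_\pm\dif\mu=\tau_\pm S_\epsilon,\qquad
\mu(\{\zeta\neq0\})\leq M\epsilon^2,\qquad
\|\zeta\|_{L^p(\mu)}\leq MS_\epsilon\,\epsilon^{-2/p'} .
\end{equation}
Let $E_\epsilon$ and $J_\epsilon$ be the functionals of section~1, with $\lambda$ and $\ell$ replaced by $\lambda_\epsilon$ and $\ell_\epsilon$ such that
\begin{equation}\label{H2}
\lim_{\epsilon\to0}\frac{\lambda_\epsilon}{S_\epsilon L}=\lambda,\qquad \|\ell_\epsilon\|\leq MS_\epsilon .
\end{equation}
To $\zeta\in\cR_\epsilon$ we attach the probability measures $\nu^\pm=(\tau_\pm S_\epsilon)^{-1}\zeta_\pm\,\mu$, with the convention $\nu^\pm=0$ if $\tau_\pm=0$. With $d=\diam\Omega$, the spread of a measure $\nu$ on $\cOm$ is measured by
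\[
W(\nu)=\iint b(x)\,\frac{|x-y|}{d}\dif\nu(x)\dif\nu(y).
\]

Dividing $\zeta$, $\lambda_\epsilon$ and $\ell_\epsilon$ by $S_\epsilon$ divides $E_\epsilon$ by $S_\epsilon^2$ and leaves $\nu^\pm$ unchanged. If $p>2$, H\"older's inequality on $\{\zeta\neq0\}$ gives \eqref{H1} with exponent $2$ and a larger $M$. \emph{We may and do assume in the estimates below that $S_\epsilon=1$ and $p\leq2$.}

The symbols $o$ and $O$ refer to $\epsilon\to0$, and are uniform in $\zeta\in\cR_\epsilon$ and in the test functions. We use the intermediate scale $r=1/L$, for which $r\to0$, $r/\epsilon\to\infty$ and $\log(1/r)=o(L)$.

\subsection{Upper bound on the energy}

\begin{lemma}\label{key}
Let $\zeta\in\cR_\epsilon$, and let $\nu$ be $\nu^+$ or $\nu^-$. There is $A\geq0$ such that
\[
\int|w|\dif\nu\leq A\|w\|\quad\text{for all }w\in\cV,
\qquad
A^2\leq\frac{L}{2\pi}\Big(\int b\dif\nu-W(\nu)+o(1)\Big).
\]
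\end{lemma}

\begin{proof}
We may assume $\nu\neq0$. Let $\omega$ be the Lebesgue density of $\nu$, extended by zero to $\R^2$. Then $\|\omega\|_{L^1}=1$ and, since $b$ is bounded, $\|\omega\|_{L^p}=O(\epsilon^{-2/p'})$. By \eqref{rays}, Fubini's theorem and the Cauchy--Schwarz inequality,
\[
\int|w|\dif\nu\leq\int_\Omega|\nabla w|\,(k*\omega)\dif z\leq A\|w\|,
\qquad A=\|k*\omega\|_{L^2(\mu)} .
\]
Let $k_0$, $k_1$ and $k_2$ be the restrictions of $k$ to $\{|z|<\epsilon\}$, $\{\epsilon\leq|z|<r\}$ and $\{r\leq|z|\leq d\}$, extended by zero. On $\Omega$ we have $k*\omega=(k_0+k_1+k_2)*\omega$. Define $q\in[1,2)$ by $1/q=1/2+1/p'$. Polar coordinates give
\[
\|k_0\|_{L^q}=O(\epsilon^{2/p'}),\qquad
\|k_1\|_{L^2}^2=\frac1{2\pi}\log\frac r\epsilon\leq\frac L{2\pi},\qquad
\|k_2\|_{L^2}^2=\frac1{2\pi}\log\frac dr=o(L).
\]
By Young's convolution inequality,
\[
\|(k_0+k_2)*\omega\|_{L^2}\leq\|k_0\|_{L^q}\|\omega\|_{L^p}+\|k_2\|_{L^2}\|\omega\|_{L^1}=o(\sqrt L),
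\]
and therefore $A\leq\|k_1*\omega\|_{L^2(\mu)}+o(\sqrt L)$. For the remaining term we expand the square:
\begin{equation}\label{square}
\|k_1*\omega\|_{L^2(\mu)}^2=\iint\bigg(\int_\Omega k_1(z-x)\,k_1(z-y)\,b(z)\dif z\bigg)\dif\nu(x)\dif\nu(y).
\end{equation}
The inner integrand vanishes unless $z$ lies within distance $r$ of both $x$ and $y$. In that case $|x-y|<2r$, and $b(z)\leq b(x)+o(1)$ by uniform continuity. The Cauchy--Schwarz inequality thus bounds the inner integral by
\[
\big(b(x)+o(1)\big)\,\|k_1\|_{L^2}^2\,\chi_{\{|x-y|<2r\}}
\leq\big(b(x)+o(1)\big)\,\frac L{2\pi}\,\Big(1-\frac{|x-y|}d+\frac{2r}d\Big).
\]
So \eqref{square} is at most $\frac L{2\pi}\big(\int b\dif\nu-W(\nu)+o(1)\big)$. Since this is $O(L)$, the same bound holds for $A^2$.
\end{proof}

\begin{proposition}\label{upper}
For all $\zeta\in\cR_\epsilon$,
\[
\frac{E_\epsilon(\zeta)}L\leq\sum_\pm\Big(\tau_\pm\int\Phi_\pm\dif\nu^\pm-\frac{\tau_\pm^2}{4\pi}W(\nu^\pm)\Big)+o(1).
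\]
\end{proposition}

\begin{proof}
Let $A_\pm=O(\sqrt L)$ be given by Lemma~\ref{key} for $\nu^\pm$, and let $u\in\cV$. Since $u\zeta\leq u_+\zeta_++u_-\zeta_-$, we have
\begin{align*}
\int_\Omega u\zeta\dif\mu+\ell_\epsilon(u)-\frac12\|u\|^2
&\leq\sum_\pm\Big((\tau_\pm A_\pm+M)\|u_\pm\|-\frac12\|u_\pm\|^2\Big)\\
&\leq\frac12\sum_\pm(\tau_\pm A_\pm+M)^2
=\frac12\sum_\pm\tau_\pm^2A_\pm^2+o(L).
\end{align*}
The other term of $J_\epsilon(u,\zeta)$ is
\[
\lambda_\epsilon\int_\Omega\Psi\zeta\dif\mu=L\sum_\pm\tau_\pm\int(\pm\lambda\Psi)\dif\nu^\pm+o(L).
\]
It remains to insert the bound on $A_\pm^2$ and to take the supremum over $u$, by \eqref{dual}.
\end{proof}

\subsection{Lower bound on the energy}

\begin{proposition}\label{lower}
We have
$\displaystyle\liminf_{\epsilon\to0}\frac1L\max_{\cR_\epsilon}E_\epsilon\geq\sum_\pm\tau_\pm\max_{\cOm}\Phi_\pm$.
\end{proposition}

\begin{proof}
Fix two distinct points $x_\pm\in\Omega$, and $R>0$ with $\pi R^2b(x_\pm)>M$. For small $\epsilon$, the closed discs of radius $r$ around $x_\pm$ are disjoint and lie in $\Omega$. They contain the discs $B_\pm=B(x_\pm,R\epsilon)$, and $\mu(B_\pm)>M\epsilon^2$.

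Let $\xi\in\cR_\epsilon$ be given by Lemma~\ref{sort} for $\psi=\chi_{B_+}-\chi_{B_-}$. If $\xi$ were positive at a point outside $B_+$, then by (a) it would be positive on all of $B_+$, contrary to \eqref{H1}. So $\xi_+$ vanishes outside $B_+$, and likewise $\xi_-$ vanishes outside $B_-$. The functions
\[
g_\pm(x)=\Big(\log\frac{r}{\max\{|x-x_\pm|,R\epsilon\}}\Big)_+
\]
belong to $\cV$ and have disjoint supports. We have $g_\pm=L+o(L)$ on $B_\pm$, and
\[
\|g_\pm\|^2=\int_{\{R\epsilon<|x-x_\pm|<r\}}\frac{\mathrm{d}x}{b(x)\,|x-x_\pm|^2}=\frac{2\pi L}{b(x_\pm)}+o(L).
\]
Take $u=a_+g_+-a_-g_-$ with $a_\pm=\tau_\pm b(x_\pm)/(2\pi)$. Then $\ell_\epsilon(u)=O(\sqrt L)$, and
\begin{align*}
\frac{E_\epsilon(\xi)}L\geq\frac{J_\epsilon(u,\xi)}L
&=\sum_\pm\Big(a_\pm\tau_\pm-\frac{\pi a_\pm^2}{b(x_\pm)}\pm\lambda\tau_\pm\Psi(x_\pm)\Big)+o(1)\\
&=\sum_\pm\tau_\pm\Phi_\pm(x_\pm)+o(1).
\end{align*}
The claim follows, because pairs of distinct points of $\Omega$ are dense in $\cOm\times\cOm$.
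\end{proof}

\subsection{Proof of the main result}

\begin{theorem}\label{main}
Assume \eqref{H1} and \eqref{H2}. Let $\zeta_\epsilon$ maximize $E_\epsilon$ on $\cR_\epsilon$, and let $\nu^\pm_\epsilon$ be the measures attached to it. Choose a sign with $\tau_\pm>0$, and let $\nu$ be a weak accumulation point of $\nu_\epsilon^\pm$ on $\cOm$ as $\epsilon\to0$. Then $\nu$ is carried by the set of maximum points of $\Phi_\pm$, and $\nu$ is a Dirac mass unless it is carried by $\{b=0\}$. Under condition~\eqref{small}, $\nu$ is a Dirac mass.
\end{theorem}

\begin{proof}
Propositions~\ref{upper} and~\ref{lower} give
\begin{equation}\label{defect}
\sum_\pm\Big(\tau_\pm\int\big(\max\Phi_\pm-\Phi_\pm\big)\dif\nu_\epsilon^\pm+\frac{\tau_\pm^2}{4\pi}W(\nu_\epsilon^\pm)\Big)\leq o(1).
\end{equation}
All the terms are nonnegative, and their integrands are continuous on $\cOm$ or on $\cOm\times\cOm$. Hence $\int(\max\Phi_\pm-\Phi_\pm)\dif\nu=0$ and $W(\nu)=0$. The first identity is the first claim. The second says that $b(x)\int|x-y|\dif\nu(y)=0$ for $\nu$-almost every $x$. If one such $x$ has $b(x)>0$, then $\nu$ is the Dirac mass at $x$.

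Finally, \eqref{small} implies that no maximum point of $\Phi_\pm$ lies in $\{b=0\}$. Indeed, if $b(x)=0$, the second alternative of \eqref{small} holds, and at a deepest point $x_0$ we have
\[
\Phi_\pm(x_0)-\Phi_\pm(x)\geq\frac{\tau_\pm\max b}{4\pi}-|\lambda|\osc\Psi>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The functions satisfying \eqref{D} form a rearrangement class. They obey $\mu(\{\zeta\neq0\})\leq2\epsilon^2$ and, by Cavalieri's principle,
\[
\int_\Omega\zeta_\pm\dif\mu=\frac{\tau_\pm}L,\qquad
\int_\Omega\zeta_\pm^2\dif\mu=\frac{2\delta\tau_\pm^2}{\epsilon^2L^2}\int_0^\infty tD(t)\dif t .
\]
The last integral is finite, since $t\leq1+t^p$. So \eqref{H1} and \eqref{H2} hold with exponent $2$, $S_\epsilon=1/L$, $\lambda_\epsilon=\lambda$ and $\ell_\epsilon=0$. Both $\zeta$ and $\nabla(K\zeta+\lambda\Psi)$ lie in $L^2_{\mathrm{loc}}(\Omega)$, so their product is locally integrable. Proposition~\ref{exist} and Theorem~\ref{main} now give the two assertions.
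\end{proof}

\begin{remark}
Theorem~3.2 of \cite{D1} follows from the case $\lambda=1$ of Theorem~\ref{main}. Its profiles satisfy \eqref{H1}; the bound on $\mu(\{\zeta\ne0\})$ is implicit there, and is used in the proof of \cite[Proposition~3.3]{D1}. Its circulations are $O(S_\epsilon)$, so \eqref{H2} holds by \S\ref{islands}. Its smallness assumption gives $8\pi\max|\Psi|<\tau_\pm\max b$, which implies \eqref{small}.
\end{remark}

\begin{remark}
On the way to its main result, \cite{D1} shows that most of each vortex lies in a disc of radius $\epsilon^\theta$ for some $\theta>0$. Under \eqref{small}, our argument gives this for every $\theta\in(0,1)$. Let $|x-y|\geq2\epsilon^\theta$. The discs of radius $\epsilon^\theta$ around $x$ and $y$ each contribute at most $1/(2\pi)$ to $\int k_1(z-x)k_1(z-y)\dif z$. By the Cauchy--Schwarz inequality, the rest of the plane contributes at most $\theta L/(2\pi)$. So Lemma~\ref{key}, and with it \eqref{defect}, remain true when $W(\nu)$ is replaced by
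\[
(1-\theta)\iint_{\{|x-y|\geq2\epsilon^\theta\}}b(x)\dif\nu(x)\dif\nu(y).
\]
Since $\liminf_{\epsilon\to0}\int b\dif\nu^\pm_\epsilon>0$, there are points $x_\epsilon$ with $\nu_\epsilon^\pm\big(B(x_\epsilon,2\epsilon^\theta)\big)\to1$.
\end{remark}

\section{Construction of a rotating singular pair}

The deduction is that of \cite[Theorem~4.1]{D1}, whose clockwise angular speed is $-\lambda$.

\begin{proof}[Proof of Theorem~\ref{B}]
We have $\osc\Psi\leq\frac12\max b$, which gives the claim on \eqref{small}. Let $R_\alpha$ be the counterclockwise rotation of angle $\alpha$, and set $\zeta(t)=\zeta_\epsilon\circ R_{-\lambda t}$. Since $b$ is radial, this is a continuous curve in $L^p(\mu)$ of functions satisfying \eqref{D}, and $K\zeta(t)=(K\zeta_\epsilon)\circ R_{-\lambda t}$. Given $\varphi\in C^1_c(\R\times\Omega)$, put $\tilde\varphi(t,x)=\varphi(t,R_{\lambda t}x)$. As $\nabla^\perp\Psi=b\,(x_2,-x_1)$, a change of variables yields
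\begin{multline*}
\int_\R\int_\Omega\zeta(t)\big(b\,\partial_t\varphi+\nabla^\perp K\zeta(t)\cdot\nabla\varphi\big)\dif x\dif t\\
=\int_\R\int_\Omega\zeta_\epsilon\big(b\,\partial_t\tilde\varphi+\nabla^\perp(K\zeta_\epsilon+\lambda\Psi)\cdot\nabla\tilde\varphi\big)\dif x\dif t .
\end{multline*}
On the right, the first term vanishes upon integration in $t$, and the second vanishes by \eqref{steady}. This is the weak form of $\partial_t\zeta+v\cdot\nabla\zeta=0$ with $v=b^{-1}\nabla^\perp K\zeta$.
\end{proof}

\end{document}
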